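\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,amsmath,amsfonts,amsthm,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dx}{\partial_x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathscr H}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\,d}
\title{\Large\bfseries Hodge universality at nonzero dispersion\\ via bilinear KdV currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
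\begin{document}
\maketitle
\begin{abstract}
We give a short proof of a theorem of Hern\'andez Iglesias: at nonzero dispersion, the coefficients of $u_x^2$ and of the powers of $u_{xx}$ in the first Hamiltonian determine a tau-symmetric deformation of the Riemann hierarchy in generalized standard form. The proof rests on a dimension count for the infinitesimal deformations of the first two KdV Hamiltonians and on one residue, which is read off from the heat kernel of the harmonic oscillator.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}
The flows
\[
 \frac{\partial u}{\partial t_p}=\frac{u^p}{p!}u_x,\qquad p\ge0,
\]
commute with one another and form the Riemann hierarchy. Its integrable perturbations by terms with higher $x$-derivatives have been studied in several settings; see \cite{LZ,ALM}. We consider those that keep both a Hamiltonian structure and tau-symmetry.

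Hodge integrals on the moduli spaces of stable curves produce an infinite-dimensional family of such perturbations. This family was found by Dubrovin, Liu, Yang and Zhang \cite{DLYZ}, whose Hodge universality conjecture says that it contains every nontrivial example, up to normal Miura transformations. They also proposed the following more explicit statement. Its terminology is explained in Section~\ref{sec:prelim}.

\begin{conjecture}[{\cite[Conjecture 6.1]{DLYZ}, \cite[Conjecture 3.7]{BR}}]\label{conj:DLYZ}
Consider a tau-symmetric Hamiltonian deformation of the Riemann hierarchy.
\begin{enumerate}
 \item Exactly one normal Miura transformation takes it to standard form.
 \item If the dispersion coefficient $a$ is zero, this form is the Riemann hierarchy itself.
 \item If $a\ne0$, this form is determined by $a$ and the diagonal coefficients $A_g$, $g\ge2$.
\end{enumerate}
\end{conjecture}

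Buryak and Rossi showed that exactly one normal Miura transformation leads to a \emph{generalized} standard form \cite[Theorem 3.8]{BR}. They also showed that every choice of $a\ne0$ and $(A_g)_{g\ge2}$ is realized, in standard form, by a Hodge-class double ramification (DR) hierarchy \cite[Theorem 3.9]{BR}. The bihamiltonian deformations with $a\ne0$ were classified in \cite[Theorem 4.2]{BXY}. Hern\'andez Iglesias then settled part~(3) by the following theorem, of which this paper gives a new proof.

\begin{theorem}[\cite{HI}]\label{thm:main}
Let $(\ov H_p)_{p\ge0}$ and $(\ov H'_p)_{p\ge0}$ be the Hamiltonians of two tau-symmetric Hamiltonian deformations of the Riemann hierarchy in generalized standard form. If they share the coefficient $a\ne0$ and all the coefficients $A_g$, $g\ge2$, then $\ov H_p=\ov H'_p$ for every $p$.
\end{theorem}

\begin{corollary}[Hodge universality at nonzero dispersion \cite{HI}]
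A tau-symmetric Hamiltonian deformation with $a\ne0$ is taken by a normal Miura transformation to a Hodge-class DR hierarchy in standard form.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to its generalized standard form and to the DR hierarchy with the same $a$ and $A_g$. Both exist by the results of \cite{BR} quoted above.
\end{proof}

As in \cite{HI}, we look at the lowest weight in which two hierarchies differ. The difference is a Galilean-invariant infinitesimal deformation of the first two KdV Hamiltonians. In \cite{HI} these invariant deformations are found by solving the commutativity equation explicitly through quintic terms and evaluating an obstruction integral. Their diagonal coefficients are then computed by the Feynman--Kac formula and a semiclassical analysis.

We avoid these computations by classifying \emph{all} infinitesimal deformations and imposing invariance last. Leading terms alone bound the dimension of the space of deformations, and the bound equals the number of antisymmetric products of conserved currents. The Galilean symmetry acts on these products by lowering indices, so its invariants are evident. A single residue then shows both that the products are independent and that the invariant ones cannot have zero diagonal coefficient.

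Several ingredients have earlier sources. The reduction to a linear problem, the elimination of leading symbols, and the alternating sums \eqref{eq:Phi} with their heat-kernel description come from \cite{HI}. The symbolic method is that of \cite{GD,SW}. Lemma~\ref{lem:lead} adapts a leading-term calculation of \cite{LZ,DLYZ,BR,HI}. Deformations by products of currents, and their bilocal generators, are well known in physics \cite{BBL,SZ,DDY}. Exterior products of currents also appear in the conjectural description of the space of KdV fields \cite{BBS,Nak}; closed two-forms for the KdV flows are studied in \cite{Yan}. We invert $u_x$ as in the theory of quasi-triviality \cite{LZ}, and our residue is modelled on Saito's higher residue pairing \cite{Sai}. Apart from elementary variational calculus, the proof of Theorem~\ref{thm:main} assumes only the two classical facts stated in Section~\ref{sec:heat}.

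\section{Preliminaries}\label{sec:prelim}
\subsection{Differential polynomials and local functionals}
Put $u_0=u$, $u_j=\Dx^ju$, $\partial_u=\partial/\partial u_0$, and
\[
 \cA=\C[u,u_1,u_2,\ldots],\qquad \cL=\cA[u_1^{-1}].
\]
A monomial $\prod_ju_j^{m_j}$ has \emph{degree} $N=\sum_j jm_j$, \emph{length} $L=\sum_j m_j$, and \emph{weight} $N+2L$. The class of a density $F\in\cA$ in $\Lambda=\cA/(\Dx\cA+\C)$ is the local functional $\ov F=\int F\dd x$. We write $\Lambda_d$ for the finite-dimensional subspace of weight $d$. A functional is \emph{dispersive} if its component of degree zero vanishes.

The variational derivative $\delta/\delta u=\sum_j(-\Dx)^j\circ\partial/\partial u_j$ preserves degree and kills total derivatives. If $M\in\cL$ has length $L$, Euler's identity and integration by parts give
\begin{equation}\label{eq:euler}
 LM\equiv u\,\frac{\delta M}{\delta u}\pmod{\Dx\cL}.
\end{equation}
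The same holds in $\cA$, so $\delta/\delta u$ is injective on $\Lambda$.

For $Q\in\cA$, the derivation $D_Q=\sum_j(\Dx^jQ)\,\partial/\partial u_j$ commutes with $\Dx$. The Poisson bracket of the operator $\Dx$ is
\[
 \{\ov F,\ov G\}=\int D_QF\dd x,\qquad Q=\Dx\frac{\delta G}{\delta u}.
\]
It maps $\Lambda_d\times\Lambda_e$ to $\Lambda_{d+e-3}$.

\subsection{Tau-symmetric hierarchies and standard forms}
We follow \cite{BR}. A Hamiltonian deformation of the Riemann hierarchy is a family of commuting flows $u_{t_p}=\Pi\,\delta\ov H_p/\delta u$, $p\ge0$, with
\[
 \ov H_p=\int\Bigl(\frac{u^{p+2}}{(p+2)!}+\sum_{N\ge1}\eps^NH_{p,N}\Bigr)\dd x .
\]
Here $H_{p,N}\in\C[[u]][u_1,u_2,\ldots]$ has degree $N$, and $\Pi=\Dx+O(\eps)$ is a Poisson operator of total degree one, where $\eps$ counts as $-1$. The deformation is \emph{tau-symmetric} if $\Pi(1)=0$, $u_{t_0}=u_1$, and the $\ov H_p$ have densities $\theta_p=u^{p+2}/(p+2)!+O(\eps)$ with $\partial_{t_q}\theta_{p-1}=\partial_{t_p}\theta_{q-1}$, where $\theta_{-1}=u$. A \emph{normal Miura transformation} is a substitution $u\mapsto u+\Dx^2f$ with $f$ of total degree $-2$.

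\begin{definition}
A tau-symmetric deformation is in \emph{generalized standard form} when $\Pi=\Dx$ and
\[
 \ov H_1=\int\Bigl(\frac{u^3}{6}+a\eps^2u_1^2+\sum_{N\ge4}\eps^NH_{1,N}\Bigr)\dd x,
 \qquad a\in\C,\quad H_{1,N}\in\C[u_2,u_3,\ldots],
\]
with the highest derivative repeated in every monomial of $H_{1,N}$. The form is \emph{standard} when only even $N$ occur. The \emph{diagonal coefficient} $A_g$ is the coefficient of $u_2^g$ in $H_{1,2g}$.
\end{definition}

For $\Pi=\Dx$, commutativity of the flows says that the variational derivative of $\{\ov H_p,\ov H_q\}$ is constant. Every term of this bracket has positive degree, so $\{\ov H_p,\ov H_q\}=0$.

\subsection{Normalization and the KdV densities}\label{sec:heat}
Rescaling $\eps$ by the same factor in both hierarchies, we may assume $a=-1$ in Theorem~\ref{thm:main}. Since the power of $\eps$ only records the degree, we set $\eps=1$ unless stated otherwise. Each $\ov H_p$ is then an element of $\prod_d\Lambda_d$.

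The equation $\partial_T\mathcal K=(12\Dx^2+u(x))\mathcal K$ has a unique formal solution
\[
 \mathcal K=(48\pi T)^{-1/2}e^{-(x-y)^2/(48T)}\sum_{i\ge0}w_i(x,y)T^i
\]
with smooth $w_i$ and $w_0=1$. Put $h_i=w_i(x,x)$ and $U(T)=\sum_{i\ge0}h_iT^i$. We use two classical facts.

\paragraph{The KdV densities \cite{GD,MvM,Il}.}
Each $h_i$ is an element of $\cA$ of weight $2i$, and $\{\ov h_i,\ov h_j\}=0$ for all $i,j$. One has $h_0=1$, $h_1=u$, $h_2=u^2/2+2u_2$, and
\[
 \ov h_3=\ov H:=\int\Bigl(\frac{u^3}6-u_1^2\Bigr)\dd x,\qquad
 \ov h_4=\ov J:=\int\Bigl(\frac{u^4}{24}-uu_1^2+\frac65u_2^2\Bigr)\dd x .
\]

\paragraph{Mehler's formula {\cite[Section 4.2]{BGV}}.}
Multiply the terms of degree $N$ in $U$ by $\eps^N$, which amounts to using the operator $12\eps^2\Dx^2+u$. For the potential $u=x^2/2$,
\begin{equation}\label{eq:mehler}
 U(T)=\sqrt{\alpha}\,e^{\beta x^2/2},\qquad
 \alpha=\frac{2z}{\sin2z},\quad \beta=T\,\frac{\tan z}{z},\quad z=\sqrt6\,\eps T .
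\end{equation}

\medskip
Adding a constant $s$ to $u$ multiplies $\mathcal K$ by $e^{sT}$. Hence $\partial_uh_i=h_{i-1}$, and the part of $h_i$ of degree zero is $u^i/i!$.

\section{The linearized uniqueness theorem}\label{sec:linear}
The flows of $\ov H$ and $\ov J$ are $D_1=D_{Q_1}$ and $D_2=D_{Q_2}$, where
\[
 Q_1=uu_1+2u_3,\qquad Q_2=\tfrac12u^2u_1+4u_1u_2+2uu_3+\tfrac{12}5u_5 .
\]
They commute. Since $\partial_uQ_1=u_1$ and $\partial_uQ_2=Q_1$,
\begin{equation}\label{eq:comm}
 [\partial_u,\Dx]=0,\qquad[\partial_u,D_1]=\Dx,\qquad[\partial_u,D_2]=D_1 .
\end{equation}

\begin{definition}
A \emph{cocycle} of weight $d$ is a pair $(\ov F,\ov G)\in\Lambda_d\oplus\Lambda_{d+2}$ with $D_2\ov F=D_1\ov G$. The \emph{coboundaries} are the pairs $(D_1\ov K,D_2\ov K)$ with $\ov K\in\Lambda_{d-3}$. We write $\HH_d$ for the space of cocycles modulo coboundaries.
\end{definition}

The cocycle equation says that $\ov H+\tau\ov F$ and $\ov J+\tau\ov G$ commute modulo $\tau^2$. By \eqref{eq:comm}, the \emph{Galilean operator}
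\[
 \nabla(\ov F,\ov G)=(\partial_u\ov F,\ \partial_u\ov G-\ov F)
\]
takes cocycles to cocycles, and the coboundary of $\ov K$ to that of $\partial_u\ov K$. It therefore induces a map $\HH_d\to\HH_{d-2}$.

\begin{theorem}\label{thm:linear}
Let $(\ov F,\ov G)$ be a cocycle of weight $d\ge8$ with $\ov G$ dispersive. Suppose that $\ov F$ has a density in $\C[u_2,u_3,\ldots]$ in which no monomial is a power of $u_2$. Then $\ov F=0$.
\end{theorem}

We prove this in Section~\ref{sec:linear-proof} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main-proof}.

\section{Leading terms of KdV brackets}\label{sec:lead}
\begin{lemma}\label{lem:lead}
Let $M=\sum_{N\ge1}M_N$ be a formal sum, with $M_N\in\cL$ of degree $N$. Suppose that $\delta M/\delta u\ne0$, and let $\Psi$ be its lowest nonzero component, of degree $N$. Then the component of degree $N+1$ of $\delta(D_1M)/\delta u$ is nonzero, and its largest $u_1$-exponent exceeds that of $\Psi$ by one.
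\end{lemma}
\begin{proof}
We use the standard identity (see \cite[Chapter 5]{Olv})
\[
 \frac{\delta(D_QM)}{\delta u}=D_Q\frac{\delta M}{\delta u}
 +\sum_j(-\Dx)^j\Bigl(\frac{\partial Q}{\partial u_j}\frac{\delta M}{\delta u}\Bigr).
\]
For $Q=Q_1$ the right side is $(D_1-u\Dx-2\Dx^3)\,\delta M/\delta u$. Its component of degree $N+1$ is $(D_{uu_1}-u\Dx)\Psi$. By the Leibniz rule,
\[
 D_{uu_1}-u\Dx
 =u_1\Bigl(u_1\frac{\partial}{\partial u_1}+\sum_{j\ge2}(j+1)u_j\frac{\partial}{\partial u_j}\Bigr)
 +\sum_{j\ge3}\sum_{k=2}^{j-1}\binom jk u_ku_{j+1-k}\frac{\partial}{\partial u_j}.
\]
The double sum preserves the exponent of $u_1$. The operator in parentheses multiplies a monomial $\prod_ju_j^{m_j}$ of degree $N$ by the positive number $N+\sum_{j\ge2}m_j$. So each monomial of $\Psi$ with the largest $u_1$-exponent reappears multiplied by $u_1$ and by a nonzero constant, and nothing cancels it.
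\end{proof}

\begin{corollary}\label{cor:lead}
If $\ov K\in\Lambda$ is dispersive and $D_1\ov K$ has a density in $\C[u_2,u_3,\ldots]$, then $\ov K=0$. In particular, $D_1$ is injective on dispersive functionals.
\end{corollary}
\begin{proof}
The variational derivative of such a density does not involve $u_1$. If $\ov K\ne0$, then $\delta(D_1K)/\delta u$ does involve $u_1$, by the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear-proof}
There are four steps, one in each subsection:
\begin{enumerate}
 \item Bound $\dim\HH_d$ from above.
 \item Construct that many cocycles from conserved currents, and compute $\nabla$ on them.
 \item Show by a residue that their invariant combinations are nontrivial.
 \item Deduce that these cocycles form a basis of $\HH_d$, and conclude.
\end{enumerate}

\subsection{The dimension bound}
\begin{proposition}\label{prop:bound}
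Let $d\ge6$. If $d$ is odd, then $\HH_d=0$. If $d=2n+2$, then $\dim\HH_d\le\lfloor(n+5)/2\rfloor$.
\end{proposition}
\begin{proof}
Send $u_{i_1}\cdots u_{i_l}$ to its \emph{symbol}, the symmetrization of $\xi_1^{i_1}\cdots\xi_l^{i_l}$. This identifies densities of length $l$ with symmetric polynomials in $l$ variables. The derivation $D_{u_k}$ becomes multiplication by the power sum $p_k$; in particular, $\Dx$ becomes multiplication by $p_1=e_1$. Thus functionals of length $l$ and weight $d$ correspond to polynomials of degree $d-2l$ in $\C[e_2,\ldots,e_l]$. Here $e_j$ is the elementary symmetric polynomial of degree $j$, and $e_j=0$ for $j>l$. Modulo $e_1$, Newton's identities read $p_3=3e_3$ and $p_5=5(e_5-e_2e_3)$. Hence, up to terms that increase length,
\[
 D_1=6e_3,\qquad D_2=12(e_5-e_2e_3).
\]

Let $\HH_d^l$ consist of the classes of cocycles with no terms of length below $l$. Then $\HH_d^2=\HH_d$, and $\HH_d^l=0$ for large $l$. The length-$l$ symbols $(\varphi,\psi)$ of such a cocycle satisfy
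\begin{equation}\label{eq:leading}
 e_3\psi=2(e_5-e_2e_3)\varphi .
\end{equation}
Suppose that $l\ge3$ and $\varphi=6e_3\kappa$ for a polynomial $\kappa$. Then $\psi=12(e_5-e_2e_3)\kappa$, and subtracting the coboundary of the functional with symbol $\kappa$ shows that the class lies in $\HH_d^{l+1}$. So for $l\ge3$ the image of the cocycle in $\HH_d^l/\HH_d^{l+1}$ depends only on $\varphi$ modulo $e_3$.

For $l\ge5$, equation \eqref{eq:leading} forces $e_3\mid\varphi$, so the quotient is zero. The other three quotients are determined by the following data.
\[
\begin{array}{c|l|c|c}
 l&\text{data}&\text{degree}&\text{dimension for }d=2n+2\\ \hline
 2&\varphi,\psi\in\C[e_2]&d-4,\ d-2&2\\
 3&\varphi\bmod e_3\in\C[e_2]&d-6&1\\
 4&\varphi\bmod e_3\in\C[e_2,e_4]&d-8&\lfloor(n-1)/2\rfloor
\end{array}
\]
These rings vanish in odd degrees, and the last column sums to $\lfloor(n+5)/2\rfloor$.
\end{proof}

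\subsection{Bilinear cocycles}
For $i\ge1$, the densities $D_1h_i$ and $D_2h_i$ are total derivatives. Let $P_i$ and $S_i$ be their primitives, of weights $2i+2$ and $2i+4$. We add three constant currents,
\[
 (h_i,P_i,S_i)=(1,0,0),\ \ (0,-1,0),\ \ (0,0,1)\qquad\text{for }i=0,\,-1,\,-2,
\]
and set $h_i=P_i=S_i=0$ for $i<-2$. Then, for every integer $i$,
\begin{align}
 \Dx P_i&=D_1h_i,& \Dx S_i&=D_2h_i,& D_1S_i&=D_2P_i,\label{eq:closed}\\
 \partial_uh_i&=h_{i-1},& \partial_uP_i&=P_{i-1}+h_i,& \partial_uS_i&=S_{i-1}+P_i.\label{eq:shift}
\end{align}
For $i\le0$ this is seen by inspection. For $i\ge1$, the last identity in \eqref{eq:closed} and the last two in \eqref{eq:shift} hold after applying $\Dx$, by $[D_1,D_2]=0$ and \eqref{eq:comm}. This suffices, because $\Dx$ is injective in positive weight.

Define
\[
 B_{ij}=\Bigl(\int(h_iP_j-h_jP_i)\dd x,\ \int(h_iS_j-h_jS_i)\dd x\Bigr)=-B_{ji}.
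\]
This is a cocycle of weight $2(i+j)+2$, since \eqref{eq:closed} gives
\[
 D_2(h_iP_j-h_jP_i)-D_1(h_iS_j-h_jS_i)=\Dx(S_iP_j-S_jP_i).
\]
From \eqref{eq:shift} and the product rule, $\nabla B_{ij}=B_{i-1,j}+B_{i,j-1}$.

Let $E_n$ be the space of sequences $c=(c_{-2},c_{-1},\ldots,c_{n+2})$ with $c_{n-i}=-c_i$. It has dimension $\lfloor(n+5)/2\rfloor$, which is the bound in Proposition~\ref{prop:bound}. Put $B_n(c)=\frac12\sum_ic_iB_{i,n-i}$. Since $B_{-3,j}=0$,
\begin{equation}\label{eq:nabla}
 \nabla B_n(c)=B_{n-1}(\nabla c),\qquad (\nabla c)_i:=c_i+c_{i+1}\quad(-2\le i\le n+1).
\end{equation}
The equation $\nabla c=0$ says that $c_i=(-1)^ic_0$. For even $n$, antisymmetry then forces $c=0$. For $n=2g-1$, the first component of $B_n(c)$ is $c_0\ov\Phi_g$, where
\begin{equation}\label{eq:Phi}
 \Phi_g=\sum_i(-1)^ih_iP_{2g-1-i}=[T^{2g-1}]\,U(-T)P(T),\qquad P(T)=\sum_{i\ge-1}P_iT^i .
\end{equation}

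\subsection{The residue at a parabola}
\begin{proposition}\label{prop:residue}
For every $g\ge2$ and every $\ov K\in\Lambda_{4g-3}$, the functional $\ov\Phi_g-D_1\ov K$ has a nonzero component of degree at most $2g$.
\end{proposition}
\begin{proof}
We solve $D_1Y_g\equiv2\Phi_g$ modulo total derivatives, allowing poles at $u_1=0$. We then show that $Y_g$ has a nonzero residue, which no polynomial $K$ can cancel.

\medskip\noindent\emph{A primitive with poles.}
Restore $\eps$ by attaching $\eps^N$ to the terms of degree $N$ in $U$, $P$ and $\Phi_g$, and by taking $Q_1=uu_1+2\eps^2u_3$. Only even powers occur, since degree and weight have the same parity. Put
\[
 V(T)=e^{-Tu}U(T),\qquad W(T)=e^{-Tu}P(T).
\]
By \eqref{eq:shift}, $\partial_uV=0$ and $\partial_uW=V$, so $V=U|_{u_0=0}$ and $W=uV+P|_{u_0=0}$. There are finitely many monomials of a given degree in $u_1,u_2,\ldots$, and the weight of each fixes its power of $T$. Hence $V$ and $W$ lie in $\cA[T^{\pm1}][[\eps^2]]$, and $V=1+O(\eps^2)$. We regard them as elements of the ring $\mathcal R=\cL((T^{-1}))[[\eps^2]]$.

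The relation $\Dx P=D_1U$ becomes
\begin{equation}\label{eq:twisted}
 (\Dx+Tu_1)W(T)=(D_1+TQ_1)V(T).
\end{equation}
The two operators in \eqref{eq:twisted} commute, and the first is invertible on $\mathcal R$:
\begin{equation}\label{eq:inverse}
 (\Dx+Tu_1)^{-1}=\sum_{k\ge0}\Bigl(-\frac1{Tu_1}\Dx\Bigr)^k\circ\frac1{Tu_1}.
\end{equation}
So $Z=(\Dx+Tu_1)^{-1}V(T)$ also satisfies $(D_1+TQ_1)Z=W(T)$. Set
\[
 Y=V(-T)\,Z,\qquad Y_g=[T^{2g-1}]\,Y .
\]
The product rule and \eqref{eq:twisted}, taken at $-T$, give
\[
 D_1Y-\Dx\bigl(W(-T)Z\bigr)=V(-T)W(T)-W(-T)V(T)=U(-T)P(T)-P(-T)U(T).
\]
Extracting the coefficient of $T^{2g-1}$, we obtain
\begin{equation}\label{eq:primitive}
 D_1Y_g\equiv2\Phi_g\pmod{\Dx\cL[[\eps^2]]}.
\end{equation}

Give $T$ weight $-2$ and $\eps$ weight zero, so that $V$ has weight zero. The operator \eqref{eq:inverse} lowers both weight and degree by one. Therefore $Y_g$ has weight $4g-3$, and its coefficient of $\eps^{2k}$ has degree $2k-1$. Only $k\ge1$ occurs, because $Y|_{\eps=0}=(\Dx+Tu_1)^{-1}1$ contains only negative powers of $T$.

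\medskip\noindent\emph{The residue.}
The substitution $u=x^2/2$, $u_1=x$, $u_2=1$, $u_3=u_4=\cdots=0$ is a homomorphism $\cL\to\C[x^{\pm1}]$ that commutes with $\Dx$. Let $\res f$ be the coefficient of $x^{-1}$ in the image of $f$. It vanishes on $\cA$ and on $\Dx\cL$.

Make this substitution. By \eqref{eq:mehler}, $V(\pm T)=\sqrt\alpha\,e^{\pm(\beta-T)x^2/2}$, and therefore
\[
 (\Dx+\beta x)Y=V(-T)\,(\Dx+Tx)Z=V(-T)V(T)=\alpha .
\]
The operator $\Dx+\beta x$ is inverted by the series \eqref{eq:inverse} with $\beta x$ in place of $Tu_1$. This series converges because the coefficient of $\eps^{2m}$ in $\beta^{-k}$ is a multiple of $T^{2m-k}$. Thus
\begin{equation}\label{eq:res}
 Y=\frac{\alpha}{\beta x}+\frac{\alpha}{\beta^2x^3}+\cdots,\qquad
 \res Y=\frac\alpha\beta=\frac1T\Bigl(\frac z{\sin z}\Bigr)^2 .
\end{equation}
Every power of $z^2$ has a positive coefficient in $z/\sin z=\prod_{k\ge1}\bigl(1-z^2/(\pi k)^2\bigr)^{-1}$. Since $z^2=6\eps^2T^2$, the coefficient of $\eps^{2g}T^{2g-1}$ in $\res Y$ is nonzero. In other words, the component of $Y_g$ of degree $2g-1$ has nonzero residue.

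\medskip\noindent\emph{Conclusion.}
Set $\eps=1$ again, and suppose that $\ov\Phi_g-D_1\ov K$ has no component of degree at most $2g$. Choose a density $K\in\cA$ of weight $4g-3$; its terms have odd, hence positive, degree. Write $M=Y_g-2K=\sum_{N\ge1}M_N$. By \eqref{eq:primitive}, $\delta(D_1M)/\delta u$ has no component of degree at most $2g$. Lemma~\ref{lem:lead} then gives $\delta M_N/\delta u=0$ for all $N\le2g-1$.

The component $M_{2g-1}$ has weight $4g-3$, hence length $g-1\ne0$. By \eqref{eq:euler} it is a total derivative, so $\res M_{2g-1}=0$. But $K$ is a polynomial, so $\res M_{2g-1}$ is the nonzero residue found above. This is a contradiction.
\end{proof}

\subsection{Classification of the cocycles}
\begin{proposition}\label{prop:basis}
For every $n\ge2$, the map $B_n$ induces an isomorphism $E_n\to\HH_{2n+2}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bound}, it is enough to prove injectivity. We use induction on $n$.

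For $n=2$ there are no nonzero coboundaries, since $\Lambda_3=0$. The three cocycles are
\[
 B_{-2,4}=(0,-\ov J),\qquad B_{-1,3}=(\ov H,0),\qquad B_{0,2}=(\ov P_2,\ov S_2).
\]
From $h_2=u^2/2+2u_2$ we get $P_2=u^3/3+2uu_2-u_1^2+2\Dx Q_1$. So $\ov P_2=\int(u^3/3-3u_1^2)\dd x$ is not proportional to $\ov H$, and the three cocycles are independent.

Let $n\ge3$, and suppose that $B_n(c)$ is a coboundary. By \eqref{eq:nabla}, so is $B_{n-1}(\nabla c)$, and $\nabla c=0$ by induction. If $c\ne0$, then $n=2g-1$ with $g\ge2$, and $\ov\Phi_g\in D_1\Lambda_{4g-3}$. This contradicts Proposition~\ref{prop:residue}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:linear}]
Since $\partial_u\ov F=0$, the cocycle $\nabla(\ov F,\ov G)$ equals $(0,\partial_u\ov G-\ov F)$. Its second component is dispersive and is killed by $D_1$. By Corollary~\ref{cor:lead}, $\nabla(\ov F,\ov G)=0$.

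Suppose that $(\ov F,\ov G)$ is not a coboundary. By Propositions~\ref{prop:bound} and~\ref{prop:basis}, $d=2n+2$ with $n\ge3$, and the pair has the class of $B_n(c)$ for some $c\ne0$. Equation \eqref{eq:nabla} and Proposition~\ref{prop:basis} for $n-1$ give $\nabla c=0$. Hence $d=4g$, and
\[
 \ov F=c_0\bigl(\ov\Phi_g-D_1\ov K\bigr),\qquad c_0\ne0,\quad \ov K\in\Lambda_{4g-3}.
\]
A monomial of weight $4g$ in $u_2,u_3,\ldots$ other than $u_2^g$ has length less than $g$, and hence degree greater than $2g$. So $\ov F$ has no component of degree at most $2g$, contrary to Proposition~\ref{prop:residue}.

Therefore $\ov F=D_1\ov K$ for some $\ov K\in\Lambda_{d-3}$. The part of $\ov K$ of degree zero, if present, is a multiple of $\int u^i\dd x$ with $2i=d-3$. Subtracting a multiple of $\ov h_i$ removes it without changing $D_1\ov K$. Corollary~\ref{cor:lead} now gives $\ov K=0$, so $\ov F=0$.
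\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}
Normalize both hierarchies as in Section~\ref{sec:heat}. For $X\in\prod_d\Lambda_d$, let $v(X)$ be the lowest weight that occurs in $X$, with $v(0)=\infty$. Each monomial of $H_{1,N}$, $N\ge4$, has at least two factors of weight at least four, so $v(\ov H_1-\ov H)\ge8$. By Corollary~\ref{cor:lead}, applied to the lowest component of $X$,
\begin{equation}\label{eq:val}
 v\bigl(\{X,\ov H_1\}\bigr)=v(X)+3\qquad\text{for every dispersive }X.
\end{equation}
The same holds for $\ov H'_1$.

The difference $\ov H_2-\ov J$ is dispersive, and $\{\ov H_2-\ov J,\ov H_1\}=-\{\ov J,\ov H_1-\ov H\}$ has no terms of weight below $13$. By \eqref{eq:val}, $v(\ov H_2-\ov J)\ge10$.

The differences $\Delta_p=\ov H'_p-\ov H_p$ are also dispersive. Subtracting $\{\ov H_1,\ov H_2\}=0$ from $\{\ov H'_1,\ov H'_2\}=0$ gives
\[
 \{\Delta_2,\ov H'_1\}=\{\Delta_1,\ov H_2\}.
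\]
Suppose that $\Delta_1\ne0$, and put $d=v(\Delta_1)\ge8$. The right side has no terms of weight below $d+5$, so $v(\Delta_2)\ge d+2$ by \eqref{eq:val}. Let $\ov F\ne0$ be the component of $\Delta_1$ of weight $d$, and let $\ov G$ be the component of $\Delta_2$ of weight $d+2$. In weight $d+5$ the displayed equation reads $D_1\ov G=D_2\ov F$.

By the generalized standard form, $\ov F$ has a density in $\C[u_2,u_3,\ldots]$. None of its monomials is a power of $u_2$, because the diagonal coefficients agree. Theorem~\ref{thm:linear} gives $\ov F=0$, a contradiction.

Thus $\ov H'_1=\ov H_1$. For every $p$ we now have $\{\Delta_p,\ov H_1\}=0$, and \eqref{eq:val} gives $\Delta_p=0$. \qed

\end{document}
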